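\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\myheader}[1]{\bigskip\noindent\textbf{#1.}~~}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Advice and Noise in Fair Cost Sharing:\\ One Undecided Player Undoes the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether selfish players who have been led to an optimal network will stay close to it. In fair cost-sharing games with $N$ players, exact best responses lose only a factor $O(\log N)$ from an optimal start, although the worst equilibrium loses a factor $N$. Balcan, Blum and Mansour showed that a logarithmic guarantee survives when the players move in random order and slowly adapt their trust in an optimal piece of advice. Their theorem needs many players of each type, and they asked whether this assumption can be dropped.

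We show that it cannot. We construct a single-sink game in which all players initially trust the advice, trust only decreases, and it does so as slowly as one likes. In the end, one player follows the advice half of the time and all others best respond. After polynomially many steps in expectation, the cost exceeds the optimum by a factor $\Omega(N)$, and it stays there forever.

The same construction determines the random-order price of uncertainty of these games. For every $\varepsilon>0$, cost fluctuations of relative size $\varepsilon$ drive best-response dynamics from the optimum to cost $\Omega(N)\cdot\OPT$. This holds even if the fluctuations are governed by independent fair coin flips. For the long-run average cost, both bounds are tight up to a constant factor.
\end{abstract}

\section{Introduction}

In a fair cost-sharing game, every player selects a path in a network, and the cost of each edge is divided equally among its users. These games are a standard example of a system with both good and bad equilibria. With $N$ players, the best equilibrium costs at most $H_N=1+\frac12+\dots+\frac1N$ times the optimum, whereas the worst one can cost $N$ times the optimum~\cite{ADKTWR}. The proof of the first bound is dynamic: if the players start from an optimal network and only make improving moves, the cost never exceeds $H_N\cdot\OPT$.

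This suggests a remedy for bad equilibria. An authority announces an optimal solution, and the players find out for themselves how far to trust it. Balcan, Blum and Mansour~\cite{BBM-lead} formalized this idea in the \emph{smoothly adaptive model}. The players move in random order. At each of her moves, a player follows the advice with some probability and best responds otherwise. She may revise this probability in any way, provided that she does so in small steps. Balcan et al.\ proved a logarithmic bound on the resulting cost when every source--sink pair is shared by $\Omega(m)$ players, where $m$ is the number of edges. They left open whether a similar guarantee holds for general games.

A closely related question concerns noise. The \emph{price of uncertainty}~\cite{BBM-pou} measures how much the cost can grow when players best respond to slightly perturbed edge costs. An adversary who also schedules the moves is known to be able to do great damage. Under a random order, the dynamics is known to be resilient if there are many players of each type. To our knowledge, the general random-order case has remained open.

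\myheader{Our Contributions}
We answer both questions in the negative, with lower bounds of the order of the price of anarchy.
\begin{itemize}
\item In the smoothly adaptive model, the cost can reach $\Omega(N)\cdot\OPT$ in expected polynomial time and never recover (Theorem~\ref{thm:advice}). The advice is exactly optimal, the step size is arbitrarily small, and no player ever increases her trust. Once the probabilities have settled, a single player is not a pure best responder.
\item For every $\varepsilon>0$, the same happens to random-order best-response dynamics under perturbations of relative size $\varepsilon$ (Theorem~\ref{thm:noise}). The perturbations are independent across steps and do not depend on the state of the game.
\item In both models, the long-run average cost is $O(N)\cdot\OPT$ in every game, for $\varepsilon\le1$ (Proposition~\ref{prop:upper}). The worst-case ratio is therefore $\Theta(N)$.
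\end{itemize}

The obstacle is that a random schedule gives every player frequent chances to return to a cheap, crowded route. Cheap routes must therefore be emptied completely, and a weak source of noise has to achieve this in polynomial time.

Our network, described in Section~\ref{sec:net}, has a long sequence of hubs, of which two consecutive ones are in use at any time. Personal access costs put the players in a fixed order, such that the player at the boundary between the two hubs is always almost indifferent. Very weak noise then makes this boundary perform an unbiased random walk. Once the older hub has been emptied, it is replaced by the next hub in the sequence, and this step is never undone. Each replacement makes the access costs slightly larger. After polynomially many replacements, almost every player pays a constant for an edge that nobody else uses.

\myheader{Related Work}
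Fair cost-sharing games were introduced by Anshelevich et al.~\cite{ADKTWR}, and they have an exact potential in the sense of Rosenthal~\cite{Ros}. Our access costs adapt the harmonic costs in their lower bound on the price of stability. We use two such sequences, running in opposite directions.

The closest works are the two papers of Balcan, Blum and Mansour. Besides the smoothly adaptive model, \cite{BBM-lead} studies a \emph{learn-then-decide} model, in which all players stop experimenting at a common time. There the cost is $O(\log N\log(Nm))\cdot\OPT$ in every game. Our result separates the two models. The idea of using perturbations, or one Byzantine player, to raise the potential again and again is due to \cite{BBM-pou}. It was developed further by Balcan, Constantin and Ehrlich~\cite{BCE}. The large lower bounds for cost sharing in these works let the adversary choose the order of the moves. Ours needs no control over the order.

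For undirected networks, Chekuri et al.~\cite{CCLNO} and Charikar et al.~\cite{CKMNS} bounded the cost reached when players first arrive one by one and then best respond. Chawla et al.~\cite{CNPSU} showed that adversarial arrivals and departures can lead to polynomially inefficient equilibria. Finally, logit noise is known to favour minimizers of the potential~\cite{Blume}, while the long-run outcome in general depends on the form of the noise~\cite{BL}. Our theorems show that in fair cost sharing this dependence is as large as it can be, and that it appears within polynomial time.

\section{Definitions and Notation}

A \emph{fair cost-sharing game} consists of a directed graph with edge costs $c_e\ge0$ and of $N$ players. Player $i$ chooses a path $P_i$ from her source to her sink. In all our lower bounds the graph is acyclic and the sink is common to all players. Given a profile $P$, let $n_e(P)$ be the number of players who use the edge $e$. The cost of player $i$ and the \emph{social cost} are
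\[
C_i(P)=\sum_{e\in P_i}\frac{c_e}{n_e(P)},\qquad
C(P)=\sum_i C_i(P)=\sum_{e:\,n_e(P)>0}c_e .
\]
We write $\OPT=\min_P C(P)$. When a single player changes her path, the potential $\Phi(P)=\sum_e c_eH_{n_e(P)}$ changes by exactly the change in her cost~\cite{Ros}.

In every step of the dynamics, one player is selected uniformly at random, independently of the past, and chooses a new path. We consider two models for this choice.
\begin{itemize}
\item \textbf{Smoothly adaptive model~\cite{BBM-lead}.} An optimal profile $P^*$ is announced as advice. Each player $i$ holds a probability $p_i$, which initially is at least a constant $\beta>0$. When selected, she plays $P_i^*$ with probability $p_i$ and a best response otherwise. She may then change $p_i$ by at most $\Delta$. These changes are arbitrary and may depend on the history. The question is whether, for a sufficiently small $\Delta$, the cost is low at all times after an initial period.
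\item \textbf{Noisy costs~\cite{BBM-pou}.} In every step, each edge cost is multiplied by a factor in $[(1+\varepsilon)^{-1},1+\varepsilon]$, for that step only. The selected player best responds to the perturbed costs. The social cost is measured with the true costs.
\end{itemize}
All best responses that occur in our lower bounds are unique, so tie-breaking plays no role.

\section{A Network That Accumulates Noise}\label{sec:net}

In this section we define the network and two ways of driving it. We isolate the two properties that the drives have in common, and then analyze both at once.

\subsection{Definition of the Network}

Fix an integer $n$ with $H_n>10$ and a number $\delta$ with $0<\delta\le\frac1{8n(n+1)}$. Let
\[
T=2\Big\lceil\frac1{8\delta}\Big\rceil,\qquad \eta=\frac{\delta}{3T},
\]
and, for $j=1,\dots,n$, let
\[
O_j=\frac1{n-j+1},\qquad E_j=\frac1{j+1}+4\delta .
\]
Note that $T$ is even, $\frac14\le\delta T<\frac14+2\delta$, and $E_j\le\frac1j$.

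The network $G$ has $T$ \emph{hubs}. Hub $s\in\{1,\dots,T\}$ is an edge $(u_s,z_s)$ of cost $1$. The \emph{spine} is the path $z_T\to z_{T-1}\to\dots\to z_0$, and each of its edges costs $3\eta/2$. The vertex $z_0$ is the sink.

There are $n$ \emph{workers} $1,\dots,n$ and one \emph{driver}. Each has her own source, which is joined to the vertices $u_s$ by \emph{access edges} with the following costs.
\begin{center}
\begin{tabular}{l|cc}
 & odd $s$ & even $s$\\ \hline
worker $j<n$ & $O_j+\delta s$ & $E_j+\delta s$\\
worker $n$ & $O_n+\eta(T-s)$ & $E_n+\eta(T-s)$\\
driver & $\eta(T-s)$ & no edge
\end{tabular}
\end{center}
A path consists of an access edge, a hub $s$, and the last $s$ edges of the spine. We therefore identify paths with hubs. The whole spine costs $\delta/2$, and $\eta T=\delta/3$. Hence, on any path, the spine shares and the term $\eta(T-s)$ add up to less than $\delta$. We call these the \emph{small terms}.

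The network $G^+$ is obtained from $G$ by adding a \emph{refuge}, which is an edge $(y,z_0)$ of cost $4$. The driver's source is joined to $y$ at cost zero. One further player has source $y$ and hence only one path. The driver thus pays $2$ whenever she takes the refuge.

Both networks are acyclic and have $O(n/\delta)$ edges. The number of players is $N=n+1$ in $G$ and $N=n+2$ in $G^+$.

\begin{definition}
Let $1\le t\le T-1$. A profile is a \emph{$t$-profile} if every worker uses hub $t$ or hub $t+1$, and the driver uses the odd one of these two hubs or the refuge. We denote the odd hub by $o$ and the even hub by $e$. A $t$-profile is \emph{sorted, of level $k$}, if the workers on $o$ are exactly $1,\dots,k$, where $0\le k\le n$.
\end{definition}

\subsection{Two Drives and Their Properties}

Each drive comes with a \emph{signal} $w\in\{0,1\}$.

\myheader{Drive A}
The network is $G^+$, and the workers always best respond. When the driver is selected, she takes the refuge with probability $\frac12$ and best responds otherwise. The signal is $w=0$ if she is currently on the refuge, and $w=1$ otherwise.

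\myheader{Drive B}
The network is $G$, and everybody best responds. The signal $w$ is a fresh fair coin in every step. If $w=0$, all odd hubs appear to cost $1+\varepsilon_0$ in this step, where $\varepsilon_0=8(n+1)\delta\le1/n$.

\bigskip
Consider a worker in a $t$-profile who would be one of $x$ workers on $o$. Let $\varphi_w(x)$ be her perceived share of this hub. For both drives and all $1\le x\le n$:
\begin{enumerate}
\item[\textbf{(P1)}] $\varphi_1(x)=\frac1{x+1}$.
\item[\textbf{(P2)}] $\frac1{x+1}+8\delta\le\varphi_0(x)\le\frac1x$.
\end{enumerate}
Indeed, if $w=1$, the driver is on $o$ and costs are unperturbed, which gives (P1). Under Drive~A we have $\varphi_0(x)=\frac1x$, and $\frac1x-\frac1{x+1}\ge\frac1{n(n+1)}\ge8\delta$. Under Drive~B we have $\varphi_0(x)=\frac{1+\varepsilon_0}{x+1}$, where $\frac{\varepsilon_0}{x+1}\ge8\delta$ and $\varepsilon_0x\le1$.

\subsection{Main Result for the Network}

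\begin{theorem}\label{thm:net}
The following statements hold for both drives.
\begin{enumerate}
\item[(i)] $\OPT<9$, and every optimal profile is a sorted $1$-profile. In $G^+$, every optimal profile places the driver on the refuge.
\item[(ii)] Starting from a sorted $t$-profile, every later profile is a sorted $t'$-profile for some $t'\ge t$. Under Drive~A, this remains true if the driver chooses between the refuge and a best response by an arbitrary rule.
\item[(iii)] Starting from a sorted $t$-profile, a sorted $(T-1)$-profile is reached after $O(n^5/\delta)$ steps in expectation.
\item[(iv)] Every $(T-1)$-profile has social cost at least $n/5$.
\end{enumerate}
\end{theorem}

Part (iv) is immediate. In a $(T-1)$-profile, each of the workers $1,\dots,n-1$ uses her own access edge, which costs at least $\delta(T-1)\ge\frac14-\delta$. The total is at least $n/5$. The next three subsections prove the other parts.

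\subsection{The Optimum}

\begin{proof}[Proof of Theorem~\ref{thm:net}(i)]
Send the workers $j\le n/2$ to hub $1$ and the other workers to hub $2$. Send the driver to hub $1$ in $G$ and to the refuge in $G^+$. Each term $O_j$ or $E_j$ that is paid is less than $2/n$, so these terms sum to less than $2$. The remaining access costs and the spine cost less than $2\delta n+2\delta<1$. The hubs cost $2$, and the refuge, if present, costs $4$. Hence $\OPT<9$.

Now fix an optimal profile. Both $\sum_{j<n}O_j$ and $\sum_{j<n}E_j$ are at least $H_n-1>9$. Therefore the workers $1,\dots,n-1$ use at least one odd hub and at least one even hub.

Suppose that a hub $s>2$ is in use. Move all users of odd hubs to hub $1$, and all users of even hubs to hub $2$. The number of hubs in use does not grow, and neither does the number of spine edges in use. The access costs of worker $n$ and the driver grow by at most $2\delta/3$ in total. If some worker $j<n$ was moved, her access cost drops by at least $2\delta$. Otherwise hubs $1$ and $2$ were both in use already, and closing hub $s$ saves $1$. In either case the social cost drops, a contradiction.

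So exactly the hubs $1$ and $2$ are in use, and every worker takes a cheapest one of her two access edges. For $j<n$, the difference $(O_j+\delta)-(E_j+2\delta)$ is strictly increasing in $j$. Worker $n$ takes hub $2$, because $O_n=1$. Thus the profile is sorted. In $G^+$ the refuge is bought in every profile, and the driver's access edge to hub $1$ has positive cost, so she takes the refuge.
\end{proof}

\subsection{Best Responses}

We first show that the spine tells worker $n$ and the driver which hub to open next.

\begin{lemma}\label{lem:address}
Let the selected player be worker $n$ or the driver. Suppose that at least $n-1$ other players use hub $r$, and that no other player uses any other hub. Suppose also that she has access to the hubs whose parity is opposite to that of $r$. Among these hubs, her unique cheapest one is $r+1$ if $r<T$, and $T-1$ if $r=T$.
\end{lemma}

\begin{proof}
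She would be alone on each of these hubs, and they all have the same perceived cost. So her options differ only in the small terms. For every $s$, let $g(s)$ be $\eta(T-s)$ plus her shares of the last $s$ spine edges. The last $r$ spine edges have at least $n-1$ other users, and the remaining ones have none. Hence
\[
g(s)-g(s-1)\le-\eta+\frac{3\eta}{2n}<-\frac\eta2\quad(s\le r),\qquad
g(s)-g(s-1)=\frac\eta2\quad(s>r).
\]
Thus $g$ decreases up to $r$ and increases afterwards. Moreover, $g(r+1)<g(r-1)$ whenever both hubs exist.
\end{proof}

\begin{lemma}\label{lem:worker}
Consider a $t$-profile and a worker $j$. Let $x$ be one plus the number of other workers on $o$. Her unique best response is
\begin{enumerate}
\item[(a)] hub $o$, if $x>j$, or if $x=j$ and $w=1$;
\item[(b)] hub $o+1$, if $x=j=n$ and $w=0$;
\item[(c)] hub $e$, in all other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
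On $e$ she would be one of $n-x+1$ users, so her share of that hub would be $O_x$. Leave aside the small terms and the terms $\delta s$. She then pays $O_j+\varphi_w(x)$ on $o$ and $E_j+O_x$ on $e$. The difference is
\[
D=\big(\varphi_w(x)-E_j\big)+\big(O_j-O_x\big).
\]
We use (P1), (P2) and the fact that $O_j$ increases with $j$.
\begin{itemize}
\item If $x>j$, then $\varphi_w(x)\le\frac1{j+1}=E_j-4\delta$, so $D\le-4\delta$.
\item If $x<j$, then $\varphi_w(x)\ge\frac1j\ge E_j+4\delta$, so $D\ge4\delta$.
\item If $x=j$, then $D=-4\delta$ for $w=1$, and $D\ge4\delta$ for $w=0$.
\end{itemize}
Since $|o-e|=1$, the terms left aside change the difference by less than $2\delta$. So she strictly prefers $o$ to $e$ in case (a), and $e$ to $o$ otherwise. It remains to consider the other hubs. They are all empty, so each costs her at least $1+\min\{O_j,E_j\}$.

\emph{Case 1: $j<n$.} If $x>j$, then $\varphi_w(x)\le E_j$. If $x\le j$, then $O_x\le O_j$. Hence one of $o$ and $e$ costs her less than $O_j+E_j+\delta T+\delta$. This is less than $1+\min\{O_j,E_j\}$, because $\max\{O_j,E_j\}\le\frac12+4\delta$ and $\delta T<\frac14+2\delta$.

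\emph{Case 2: $j=n$ and $x<n$.} Another worker uses $e$, so this hub costs her less than $E_n+\frac12+\delta<1$.

\emph{Case 3: $j=x=n$.} Hub $o$ costs her less than $1+\frac1n+\delta$, and every other odd hub costs her at least $2$. She would be alone on every even hub, so the above comparison of $o$ with $e$ applies to each of them. If $w=1$, she therefore chooses $o$. If $w=0$, she chooses her cheapest even hub. As $o$ is odd and $T$ is even, this is $o+1$ by Lemma~\ref{lem:address}.
\end{proof}

\begin{lemma}\label{lem:driver}
In a $t$-profile, the unique best response of the driver is hub $e+1$ if no worker uses $o$ and $e<T$. Otherwise it is hub $o$.
\end{lemma}

\begin{proof}
Every odd hub costs her less than $1+\frac1n+\delta<2$, so the refuge is never a best response. If a worker uses $o$, this hub costs her less than $\frac12(1+\frac1n)+\delta<1$, while all other odd hubs cost her at least $1$. If no worker uses $o$, we apply Lemma~\ref{lem:address} with $r=e$. Note that $o=T-1$ if $e=T$.
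\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}(ii)]
Consider a sorted $t$-profile of level $k$. In Lemma~\ref{lem:worker}, we have $x=k$ for the workers $j\le k$, and $x=k+1$ for the workers $j>k$. Hence only the workers $k$ and $k+1$ can move. The complete list of possible changes is as follows.
\begin{itemize}
\item If $w=1$ and worker $k+1$ is selected, she moves to $o$, and the level rises by one.
\item If $w=0$ and worker $k$ is selected, she moves to an even hub, and the level drops by one. This hub is $e$, except in the next case.
\item If $t$ is even, $w=0$, $k\ge n-1$ and worker $n$ is selected, she moves to $o+1=t+2$. The result is a sorted $(t+1)$-profile of level $n-1$.
\item If the driver is selected, she goes to the refuge or to $o$, except in the next case.
\item If $t<T-1$ is odd, $k=0$ and the driver best responds, she moves to $e+1=t+2$. The result is a sorted $(t+1)$-profile of level $0$.
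\end{itemize}
Here we used that $o+1=e$ for odd $t$, and that $e+1=o$ for even $t$. In all cases the new profile is a sorted $t$-profile or a sorted $(t+1)$-profile.
\end{proof}

We call the moves in the third and the fifth item \emph{advances}.

\subsection{The Time to Reach the Last Hubs}

\begin{proof}[Proof of Theorem~\ref{thm:net}(iii)]
We show that, from any sorted $t$-profile with $t<T-1$, an advance occurs after $O(n^5)$ steps in expectation. Since $T=O(1/\delta)$, this suffices.

Suppose first that $t$ is even. Let $Y=k+2w$ under Drive~A, and $Y=k$ under Drive~B. Consider one step from a profile of level $k<n$.
\begin{itemize}
\item Under Drive~A with $w=1$, the value $Y$ rises by $1$ with probability $\frac1N$, and drops by $2$ with probability $\frac1{2N}$.
\item Under Drive~A with $w=0$, it rises by $2$ with probability $\frac1{2N}$, and drops by $1$ with probability at most $\frac1N$.
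\item Under Drive~B, it rises by $1$ with probability $\frac1{2N}$, and drops by $1$ with probability at most $\frac1{2N}$.
\end{itemize}
Otherwise $Y$ does not change. In each case, the increment of $Y$ has non-negative mean and second moment at least $\frac1{2N}$. As $Y\ge0$, the square $Y^2$ grows by at least $\frac1{2N}$ in conditional expectation. Since $Y\le n+2$, optional stopping shows that the expected time until the level is $n$, or an advance occurs, is at most $2N(n+2)^2$.

From level $n$, an advance occurs within two steps with probability at least $\frac1{2N^2}$. Under Drive~A, it suffices that the driver is selected and takes the refuge, and that worker $n$ is selected next. Under Drive~B, it suffices that worker $n$ is selected while $w=0$. If the attempt fails, we are still in a sorted $t$-profile and can repeat the argument. The expected time until an advance is thus at most
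\[
2N^2\big(2N(n+2)^2+2\big)=O(n^5).
\]

If $t$ is odd, we use $Y=n-k+2(1-w)$ under Drive~A, and $Y=n-k$ under Drive~B. While $k>0$, the three items above hold with the two values of $w$ exchanged. Hence level $0$ is reached after at most $2N(n+2)^2$ steps in expectation. From there, the next step is an advance with probability at least $\frac1{2N}$, as it suffices that the driver is selected and best responds. The same bound follows.
\end{proof}

\section{Tight Bounds for Advice and for Noise}

We now apply Theorem~\ref{thm:net} to the two models. By parts (i) and (iv), every $(T-1)$-profile costs at least $\frac n{45}\OPT\ge\frac N{50}\OPT$.

\subsection{The Smoothly Adaptive Model}

\begin{theorem}\label{thm:advice}
For every sufficiently large $N$, there is a single-sink fair cost-sharing game with $N$ players and $O(N^3)$ edges that has the following property. For every optimal advice $P^*$ and every $\Delta\in(0,1]$, the players can adapt their probabilities in the smoothly adaptive model, starting from $P^*$, such that:
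\begin{enumerate}
\item[(a)] every $p_i$ starts at $1$ and never increases;
\item[(b)] one player ends with $p_i=\frac12$, and all others end with $p_i=0$;
\item[(c)] there is a random time $\tau$ with $\Ex[\tau]=O(N^7+N^2/\Delta)$ such that the social cost is at least $\frac N{50}\OPT$ at all times from $\tau$ on.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $G^+$ with $n=N-2$ and $\delta=\frac1{8n(n+1)}$. By Theorem~\ref{thm:net}(i), the advice is a sorted $1$-profile in which the driver takes the refuge. All probabilities start at $1$. We proceed in four phases.

\emph{Phase 1.} The driver keeps her probability at $1$, so she stays on the refuge and $w=0$. Every other player lowers her probability by $\Delta$ at each of her moves, until it is $0$. This takes $O(N^2/\Delta)$ steps in expectation. The profile need not remain sorted, but it remains a $1$-profile. Indeed, the advice sends every worker to hub $1$ or $2$, and so does Lemma~\ref{lem:worker}, since $o+1=e=2$.

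\emph{Phase 2.} The workers now always best respond, and the driver waits until no worker uses hub $1$. Let $j$ be the largest index of a worker on hub $1$. For her we have $x\le j$, and for every worker $j'>j$ we have $x\le j+1\le j'$. Since $w=0$, the best response of all these workers is hub $2$. So the largest index on hub $1$ never rises, and it drops whenever that worker is selected. After at most $nN$ steps in expectation, we reach a sorted $1$-profile of level $0$.

\emph{Phase 3.} The driver lowers her probability to $\frac12$, in steps of at most $\Delta$. This takes $O(N/\Delta)$ steps in expectation. By Theorem~\ref{thm:net}(ii), the profile remains a sorted $t$-profile for some $t$.

\emph{Phase 4.} No probability changes any more, and the dynamics is exactly Drive~A. By Theorem~\ref{thm:net}(iii), it reaches a sorted $(T-1)$-profile after $O(n^5/\delta)=O(N^7)$ further steps in expectation. By Theorem~\ref{thm:net}(ii), it never leaves these profiles.
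\end{proof}

By Markov's inequality, the expected cost is at least $\frac N{100}\OPT$ at every time after $2\Ex[\tau]$. Hence no choice of $\Delta$, and no initial period, yields a guarantee of $o(N)\cdot\OPT$ for general games.

\begin{remark}
The initial profile is immaterial. If the dynamics starts elsewhere, the players keep $p_i=1$ until each of them has moved once. At that point the profile is $P^*$.
\end{remark}

The damage also persists if the last undecided player eventually makes up her mind.

\begin{corollary}
In the game of Theorem~\ref{thm:advice}, the probabilities can decrease monotonically from $1$ to $0$, in steps of at most $\Delta$, such that the dynamics almost surely converges to a Nash equilibrium of cost at least $\frac N{50}\OPT$.
\end{corollary}

\begin{proof}
After time $\tau$, the driver lowers her probability to $0$. By Theorem~\ref{thm:net}(ii), all later profiles are sorted $(T-1)$-profiles. Once all probabilities are $0$, every change of path strictly decreases $\Phi$, because best responses are unique. So an equilibrium is reached almost surely.
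\end{proof}

\subsection{Noisy Costs}

\begin{theorem}\label{thm:noise}
For every sufficiently large $N$ and every $\varepsilon>0$, there is a single-sink fair cost-sharing game with $N$ players and $O(N^3+N^2/\varepsilon)$ edges, together with a set $F$ of edges and a number $\varepsilon_0\le\varepsilon$, that has the following property. Suppose that in every step, independently with probability $\frac12$, the costs of all edges in $F$ are multiplied by $1+\varepsilon_0$. Start random-order best-response dynamics from any optimal profile. Then, after $O(N^7+N^6/\varepsilon)$ steps in expectation, the social cost is at least $\frac N{50}\OPT$, and it remains so forever.
\end{theorem}

\begin{proof}
Let $n=N-1$, $\varepsilon_0=\min\{\varepsilon,1/n\}$ and $\delta=\frac{\varepsilon_0}{8(n+1)}$. Take the network $G$, and let $F$ be the set of odd hubs. The dynamics is Drive~B. By Theorem~\ref{thm:net}(i), it starts from a sorted $1$-profile. The claim follows from parts (ii)--(iv).
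\end{proof}

Without perturbations, the cost never exceeds $H_N\cdot\OPT$. The worst case over all games therefore jumps from logarithmic to linear as soon as $\varepsilon>0$. For $\varepsilon=1/N$, a network with $O(N^3)$ edges already shows this.

\subsection{A Matching Upper Bound}

\begin{proposition}\label{prop:upper}
Let $P^0,P^1,\dots$ be the profiles of the dynamics in an arbitrary fair cost-sharing game. Let $\lambda=1$ in the smoothly adaptive model, and $\lambda=(1+\varepsilon)^2$ under noisy costs. Then
\[
\limsup_{R\to\infty}\ \frac1R\sum_{r=0}^{R-1}\Ex\big[C(P^r)\big]\ \le\ \lambda N\cdot\OPT .
\]
\end{proposition}

\begin{proof}
Whatever the others do, the path of a player in an optimal profile costs her at most $\OPT$. Hence her true cost right after her own move is at most $\lambda\cdot\OPT$. Her cost before the move, averaged over the random selection, is $C(P^r)/N$. Therefore
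\[
\Ex\big[\Phi(P^{r+1})-\Phi(P^r)\big]\le\lambda\cdot\OPT-\frac{\Ex[C(P^r)]}{N}.
\]
We sum over $r<R$ and use $\Phi\ge0$. This gives $\sum_{r<R}\Ex[C(P^r)]\le N\big(\lambda R\cdot\OPT+\Phi(P^0)\big)$, and the claim follows.
\end{proof}

Together with Theorems~\ref{thm:advice} and~\ref{thm:noise}, this shows that the worst-case ratio of the long-run average cost to the optimum is $\Theta(N)$. This holds in the smoothly adaptive model for every $\Delta\in(0,1]$, and under noisy costs for every $\varepsilon\in(0,1]$.

\section{Discussion}

In general fair cost-sharing games, random order and slow adaptation give no asymptotic improvement over the price of anarchy. The polylogarithmic guarantee of the learn-then-decide model~\cite{BBM-lead} thus depends on all players ending their experiments together: one late decider is enough to destroy it. Drive~A also shows that random order gives no protection against a single Byzantine player.

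Our construction leaves three cases open. First, every player in it has her own source, whereas the positive results of \cite{BBM-lead,BBM-pou} need many players of each type. It would be interesting to know how many are really necessary. Second, the construction uses directed edges. In an undirected network, the workers could use one another's access edges, which destroys the order among them. Third, we choose the adaptation rule, as the model allows. We do not know whether the same loss can occur when all players run the same learning algorithm.

\end{document}
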